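\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\br{\mathbf{r}}
\def\tree{\mathcal{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Weighted Trees and Cox-Nagata Rings at Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under parity conditions on the weights and the level $L$, Manon showed that the semigroup algebra of a weighted trivalent tree is generated in degree $1$ with relations of degree at most $3$. We determine exactly when generation in degree $1$ holds, and prove the cubic bound in all such cases. For arbitrary trees and $L\geq3$ we find the optimal bound on the degrees of generators. We then show that the subrings of the generic Cox-Nagata ring which degenerate to these algebras are generated in degree $1$, with relations of degree at most $3$, at every level $L\geq 3$, odd or even. Quadrics suffice if at most five weights equal $1$ or $L-1$.
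\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a trivalent tree $\tree$ with $n\geq3$ leaf edges $e_1,\dots,e_n$, and call its internal vertices trinodes. A triple of real numbers \emph{has level $L$} if
$$|a-b|\leq c\leq \min(a+b,\,2L-a-b).$$
This condition is symmetric in $a,b,c$. An integer triple of level $L$ with even sum is called \emph{$L$-allowed}.

\begin{definition}
Let $\br=(r_1,\dots,r_n)$ be integers in $[0,L]$. The polytope $P=P_\tree^L(\br)$ consists of the real edge weightings $w$ which have level $L$ at each trinode and satisfy $w(e_i)=r_i$. The graded semigroup $S_\tree^L(\br)$ consists in degree $k$ of the weightings in $kP$ which are $kL$-allowed at each trinode.
\end{definition}

We always assume that $|\br|=\sum r_i$ is even. Otherwise only even degrees occur, and one replaces $(\br,L)$ by $(2\br,2L)$. The number $N_L(\br)$ of elements of degree $1$ does not depend on $\tree$ \cite{BW}.

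These semigroups arise from the following rings. Let $p_1,\dots,p_n\in\C$ be generic, by which we mean algebraically independent over $\Q$, and let $z_i=(x_i,y_i)$ be pairs of variables. For $S\subset\{1,\dots,n\}$ let $\Delta_S$ be the determinant of the linear map
$$(f,g)\mapsto \big(x_if(p_i)+y_ig(p_i)\big)_{i\in S}$$
on pairs of polynomials with $\deg f<\lceil |S|/2\rceil$ and $\deg g<\lfloor |S|/2\rfloor$. In particular $\Delta_\emptyset=1$.

\begin{definition}
Let $R$ be the algebra generated by the $\tau\Delta_S$ with $|S|$ even, where $\tau$ is a further variable. Let $V(\br;L)\subset R$ be the part of degree $r_i$ in $z_i$ and degree $L$ in $\tau$. Put $R(\br,L)=\bigoplus_{k\geq0}V(k\br;kL)$.
\end{definition}

The ring $R$ is the Cox-Nagata ring of \cite{CT,SX}, see Section \ref{collide}. The ring $R(\br,L)$, written $R^G(L)_\br$ in \cite{M1}, is a projective coordinate ring of the moduli of rank $2$ parabolic bundles on the line. Its graded pieces are spaces of $\mathfrak{sl}_2$ conformal blocks \cite{M3}. By Sturmfels and Xu \cite{SX} it degenerates to $\C[S_\tree^L(\br)]$ for every $\tree$.

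Manon \cite{M1} calls $(\tree,\br,L)$ admissible if $L$ is even and each leaf of odd weight shares its trinode with another leaf of odd weight. His main theorems say that for admissible triples with $L>2$ the algebra $\C[S_\tree^L(\br)]$ is generated in degree $1$, with relations of degree at most $3$. The same follows for $R(\br,L)$ at even levels $L\geq4$. He also gives criteria for generation in degree $1$ when $\br=(1,\dots,1)$, and when only the parity condition on $L$ fails. In \cite{M2} he extends the theorems to generic curves of any genus, still at even level, and proves the Koszul property when $L$ and all $r_i$ are even.

For $L\geq|\br|/2$ the ring $R(\br,L)$ is the classical ring of invariants of weighted points on the line, and more is known. It is generated in degree $1$ by Kempe's theorem \cite{HMSV1}. Its relations are generated by quadrics unless the nonzero weights are $(1^6)$ \cite{HMSV2}, and it is Koszul when the weights are even \cite{HH}.

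\subsection{Statement of Results}

The \emph{parity} $\pi(e)$ of an edge is that of the sum of the $r_i$ on either side of it. A weighting $\omega$ of degree $k$ has $\omega(e)\equiv k\pi(e)\pmod 2$.

\begin{definition}
An edge $e$ is defective if some $w\in P$ has $w(e)\in\{0,L\}$ and $w(e)\not\equiv\pi(e)\pmod 2$.
\end{definition}

Admissible triples have no defective edges. Lemma \ref{range} gives a recursion which finds the defective edges of any triple.

\begin{theorem}\label{crit}
Let $L\geq2$. The algebra $\C[S_\tree^L(\br)]$ is generated in degree $1$ if and only if
\begin{enumerate}
\item no edge is defective, and
\item in case $L=2$, each trinode has an edge whose weight is constant on $P$.
\end{enumerate}
When this holds, the relations are generated in degree at most $3$.
\end{theorem}

For the remaining triples there is no bound on the generators which is independent of the tree.

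\begin{theorem}\label{bound}
Let $L\geq3$. An indecomposable element of $S_\tree^L(\br)$ has degree at most $2$, or has odd degree $k\leq(n-1)/3$. Conversely, for each odd $k$ with $3\leq k\leq (n-1)/3$ there are $\tree$ and $\br$ for which degree $k$ occurs.
\end{theorem}

Taking $L$ large gives both theorems for the semigroups $S_\tree(\br)$ without a level condition. Our main result is that the obstructions disappear in the Cox-Nagata ring.

\begin{theorem}\label{main}
For every $L\geq3$ and every $\br$, the ring $R(\br,L)$ is generated in degree $1$ and its relations are generated in degree at most $3$. They are generated by quadrics if at most five of the $r_i$ lie in $\{1,L-1\}$.
\end{theorem}

Section \ref{special} shows that neither the degree $3$ nor the number five can be improved, and treats $L=2$, where generation in degree $1$ usually fails. It also shows that at each odd level there are weights for which no tree gives an algebra generated in degree $1$. So Theorem \ref{main} cannot be obtained by choosing a good tree.

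\subsection{Outline of techniques}

Cutting $P$ into cubes and gluing factorizations along edges is the method of \cite{M1}. For Theorem \ref{crit} we place the cubes according to the parities of the edges. For Theorem \ref{bound} we factor $2\omega$ into elements of degree $2$ and show that one of the factors divides $\omega$.

For Theorem \ref{main} we let the points $p_i$ collide two at a time, cut the resulting algebra into strips, and choose the next collision separately for each strip. This usually avoids defective edges. When it cannot, we keep part of the algebra undegenerated, so that the missing elements appear as differences $f^+g^--f^-g^+$. A difference of this kind occurs in the proof of Kempe's theorem in \cite{HMSV1}. Abe \cite{A} also used a degeneration which stops short of a toric one, for curves without marked points.

\section{Strips, Products and Cubes}

All fields have characteristic $0$. For $d\in\{2,3\}$, a graded algebra is \emph{$d$-presented} if it is generated by finitely many elements of degree $1$, with relations of degree at most $d$. We say that $A$ \emph{degenerates} to $A'$ if $A'$ is reached from $A$ by a sequence of the following operations: change of ground field, passage to an associated graded algebra, and passage from the generic to the special fiber of a flat graded algebra over a discrete valuation ring. Generators and relations of $A'$ lift to $A$, by induction on the filtration or by Nakayama's lemma. We use this standard fact freely.

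The next lemma is a case of Sullivant's toric fiber product \cite{Su}.

\begin{lemma}\label{segre}
Let $A$ and $A'$ be $\N^2$-graded and $d$-presented for the total degree. Then so are $A\# A'=\bigoplus A_{(i,j)}\otimes A'_{(i,j)}$ and the two faces $\bigoplus A_{(i,0)}$, $\bigoplus A_{(0,j)}$.
\end{lemma}

\begin{proof}
For polynomial rings, $A\#A'$ is a tensor product of two Segre rings, so it is $2$-presented. In general $A\# A'$ is a quotient of such a ring. The kernel is generated by the elements $\rho\otimes m$ and $m\otimes\rho$, where $\rho$ is a bihomogeneous defining relation of one factor and $m$ is a monomial of the same bidegree in the other. A face is the product of $A$ with a polynomial ring in one variable.
\end{proof}

Now let $\beta-\alpha$ be a positive even integer, and let $A=\bigoplus A_{k,j}$ be bigraded by a degree $k$ and a weight $j\in[k\alpha,k\beta]$ with $j\equiv k\alpha \pmod 2$. For $s=\alpha,\alpha+2,\dots,\beta-2$, the \emph{strip} over $[s,s+2]$ is the sum of the $A_{k,j}$ with $ks\leq j\leq k(s+2)$. It is $\N^2$-graded, with $A_{i+i',\,is+i'(s+2)}$ in bidegree $(i,i')$.

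\begin{lemma}\label{strips}
If every strip is $d$-presented, so is $A$. More precisely, each bihomogeneous relation is congruent to a relation of a single strip, modulo quadrics which rewrite a product of two generators whose weights differ by at least $4$.
\end{lemma}

\begin{proof}
Each $A_{k,j}$ lies in a strip. Hence $A$ is generated in degree $1$, and a product of two generators whose weights differ by at least $4$ is a combination of products whose weights differ by at most $2$. Such a rewriting lowers the sum of the squares of the weights in a monomial. When no more rewriting is possible, a polynomial of bidegree $(k,j)$ involves only generators of a strip containing $j/k$.
\end{proof}

A \emph{step} is an interval $[c,c+2]\subset[0,L]$ with $c$ an integer. If $L\geq3$, every integer in $[0,L]$ is an endpoint of a step. Take three steps $[c_e,c_e+2]$, $e=1,2,3$, with $c_1+c_2+c_3$ even. Their \emph{cube semigroup} consists in degree $k$ of the $kL$-allowed triples $w$ with $kc_e\leq w_e\leq k(c_e+2)$ and $w_e\equiv kc_e\pmod 2$. Each edge gives its algebra an $\N^2$-grading.

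For a triple of degree $k$ put
$$\ell_0=kL-\tfrac12(w_1+w_2+w_3),\qquad \ell_i=\tfrac12(w_1+w_2+w_3)-w_i\quad(i=1,2,3).$$
Having level $kL$ means that all four are nonnegative. Each sum $\ell_i+\ell_j$, $i\ne j$, equals $w_e$ or $kL-w_e$ for some edge $e$.

In degree $1$ write $w_e=c_e+2t_e$ with $t\in[0,1]^3$. Let $v_0=(1,1,1)$, let $v_1,v_2,v_3$ be the unit vectors, and let $u_i$ be the vertex of the cube opposite to $v_i$. Then $\ell_i=\mu_i+\|t-v_i\|_1$ for integers $\mu_i$. So for $j\neq i$
\begin{equation}\label{values}
\ell_i(v_i)=\mu_i,\quad \ell_i(u_j)=\mu_i+1,\quad \ell_i(v_j)=\mu_i+2,\quad \ell_i(u_i)=\mu_i+3 .
\end{equation}
Evaluating $\sum\ell_i$ and $\ell_i+\ell_j$ at $v_i$ gives
\begin{equation}\label{mu}
\textstyle\sum\mu_i=L-6,\qquad \mu_i+\mu_j+2\in\{c_e,\ L-c_e-2\}.
\end{equation}
In particular $\mu_i+\mu_j\geq-2$. For $\{g,h,i,j\}=\{0,1,2,3\}$ we have
\begin{equation}\label{moves}
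v_i+v_j=u_g+u_h,\qquad v_i+u_i=v_h+u_h,\qquad u_g+u_i+u_j=2v_h+u_h.
\end{equation}

\begin{lemma}\label{cube}
For $L\geq3$ every cube algebra is $3$-presented. It is $2$-presented if one of the three steps contains neither $0$ nor $L$.
\end{lemma}

\begin{proof}
If some $\mu_h\leq-2$, the other $\mu_i$ are nonnegative. The polytope is then empty, a point, or the unimodular simplex at the corner $u_h$, and the algebra is a polynomial ring.

Otherwise the polytope is the cube with the corners $v_i$, $i\in D=\{i:\mu_i=-1\}$, cut off. Since $L\geq 3$, (\ref{mu}) provides some $h\notin D$. The cube consists of the tetrahedron on $u_0,\dots,u_3$ and four corner simplices. The union of the tetrahedron and the corner at $v_h$ is triangulated by the three simplices $\{v_h,u_h,u_i,u_j\}$. Together with the other remaining corners, these triangulate the polytope, and all of them are unimodular. So each element has exactly one factorization supported on a simplex.

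Apply (\ref{moves}) from left to right, using this particular $h$ in the second and third relations. Give weight $0$ to $v_h$, weight $1$ to each $u_i$, and weight $3$ to the other $v_i$. Each move lowers the total weight, and a factorization which admits no move is supported on a simplex. Thus the relations (\ref{moves}) generate.

If there is a second index $i\notin D$, the cubic follows from $u_g+u_j=v_h+v_i$ and $v_i+u_i=v_h+u_h$. If $|D|=3$, the three pairs in $D$ correspond to the three edges, and by (\ref{mu}) every step contains $0$ or $L$.
\end{proof}

\section{Proof of Theorem \ref{crit}}

A \emph{branch} at $e$ is one of the two sides of $e$, including $e$.

\begin{lemma}\label{range}
The values taken at $e$ by the real weightings of a branch form an interval $[m,M]$. Either $m=0$ or $m\equiv\pi(e)$, and either $M=L$ or $M\equiv\pi(e)\pmod 2$.
\end{lemma}

\begin{proof}
This is clear for a single leaf. Joining two branches with intervals $[m_1,M_1]$ and $[m_2,M_2]$ gives
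$$m=\max(0,\,m_1-M_2,\,m_2-M_1),\qquad M=\min(L,\,M_1+M_2,\,2L-m_1-m_2).$$
Suppose $m>0$, or $M<L$. Then an expression attaining it involves only $m_i>0$ and $M_i<L$. These have the right parity by induction.
\end{proof}

The range of $e$ on $P$ is the intersection of the intervals of its two branches. Assume $P\neq\emptyset$, as there is nothing to prove otherwise. If $e$ is not defective, its range is therefore a point or a union of steps, with endpoints of parity $\pi(e)$.

Suppose (1) and (2) hold. By Lemma \ref{strips}, applied to one edge after another, we may confine each nonconstant edge to a single step. The resulting algebra is an iterated product $\#$ of algebras attached to the trinodes. For $L\geq3$ these are cube algebras or iterated faces of them. For $L=2$ each trinode has a constant edge, and odd edges have constant weight $1$. So its polytope is a point or a primitive lattice segment, and its algebra is a polynomial ring. Lemmas \ref{segre} and \ref{cube} show that $\C[S_\tree^L(\br)]$ is $3$-presented.

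Conversely, suppose the algebra is generated in degree $1$. Then $P$ is the convex hull of the degree $1$ weightings. The endpoints of the range of $e$ have parity $\pi(e)$, which gives (1). If $L=2$ and (2) fails, there is a trinode whose three edges all have range $[0,2]$. Each of the three branches has degree $1$ weightings with values $0$ and $2$ at that edge. Adding these and gluing the three sums gives a degree $2$ weighting equal to $(2,2,2)$ at the trinode. It does not factor, because the $2$-allowed triples with even entries have sum $0$ or $4$. \qed

\section{Proof of Theorem \ref{bound}}

The triple $(\tree,2\br,2L)$ has no defective edges, so elements of even degree are sums of elements of degree $2$. Let $\omega$ have odd degree $k\geq3$. For each edge choose a step for the level $2L$ which has even endpoints and contains $2\omega(e)/k$. By Lemma \ref{cube}, at each trinode we can write
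$$2\omega=\xi^1+\dots+\xi^k$$
with the $\xi^s$ vertices of the corresponding cube. They have degree $2$ in our grading. The multiset of values $\xi^s(e)$ is determined by $\omega(e)$. Hence any choices made at the various trinodes glue, after reordering, to a factorization of $2\omega$ on $\tree$.

Say that $\xi^s$ \emph{fails} at a trinode if $\ell_i(\xi^s)>\ell_i(\omega)$ for some $i$. If it fails nowhere, then $\omega-\xi^s\in S_\tree^L(\br)$. Call $e$ \emph{critical} if $\omega(e)=1$ or $\omega(e)=kL-1$. On a critical edge all the $\xi^s$ but one take the value $0$, respectively $2L$. We call the remaining factor \emph{exceptional} at $e$.

\begin{lemma}\label{local}
At each trinode the factorization can be chosen so that every factor which fails is exceptional at a critical edge of that trinode.
\end{lemma}

\begin{proof}
By (\ref{mu}) at level $2L$, the $\mu_i$ all have the same parity and $\sum\mu_i=2L-6\geq0$. Suppose $\xi^s$ fails at the index $i$. Since $\sum_t\ell_i(\xi^t)=2\ell_i(\omega)$, the value $\ell_i(\xi^s)$ exceeds the sum of the other values by a positive even number. By (\ref{values}) the factorization has one of the following shapes, where $j\ne i$.
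\begin{enumerate}
\item[(a)] $\mu_i=-1$, all factors are among $u_0,\dots,u_3$, and $\xi^s=u_i$ occurs once.
\item[(b)] $\mu_i=0$, the factorization is $v_j+(k-1)v_i$, and $\xi^s=v_j$.
\item[(c)] $\mu_i=0$, the factorization is $u_i+u_j+(k-2)v_i$.
\item[(d)] $\mu_i=1$, $k=3$, and the factorization is $u_i+2v_i$.
\end{enumerate}
In each case we either check the claim, or use (\ref{moves}) to reach a factorization of none of these shapes.

(a) All $\mu_j\geq-1$. Put $D=\{j:\mu_j=-1\}$. Suppose $u_j$ is absent for some $j\in D$. Then $\ell_j(\omega)=0$, and any failure, of $u_i$ say, has $(\ell_i+\ell_j)(\omega)=1$ and $(\ell_i+\ell_j)(u_i)=2$. This is the claim. Suppose instead that all $u_j$ with $j\in D$ occur. If $|D|=3$, replace their sum by $2v_h+u_h$. The result is not of shape (d), as $\mu_h=2L-3\geq3$. If $|D|\leq2$, pick $j\neq i$ such that $u_j$ occurs and $D\subset\{i,j\}$, and replace $u_i+u_j$ by $v_g+v_h$.

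(b) If some $\mu_h=-2$, then $\ell_h(\omega)=0$, so $(\ell_i+\ell_h)(\omega)=1$ and $(\ell_i+\ell_h)(v_j)=2$, as claimed. Otherwise all $\mu_h\geq0$, and we use $u_g+u_h+(k-2)v_i$.

(c) As $u_i$ is in the polytope and the $\mu_h$ are even, all $\mu_h\geq0$. We use $2u_j+v_j+(k-3)v_i$.

(d) As $\sum\mu_h\geq0$ and the $\mu_h$ are odd, some $j\neq i$ has $\mu_j\geq1$. We use $u_j+v_j+v_i$.
\end{proof}

Glue the factorizations given by the lemma, and cut $\tree$ at its critical edges. Suppose each component meets fewer than $k$ critical edges. Then each component has a factor which is exceptional at none of them, and so does not fail there. The factors chosen on the various components agree on the critical edges. They glue to an element $\xi$ of degree $2$ with $\omega-\xi\in S_\tree^L(\br)$.

Now let $\omega$ be indecomposable, so that some component meets at least $k$ critical edges. There are at least three leaves beyond each of them. Indeed, a leaf edge has weight divisible by $k$, so it is not critical. If $e$ cuts off two leaves $i,j$, then $\omega(e)=1$ forces $r_i=r_j$, and $\omega(e)=kL-1$ forces $r_i+r_j=L$. Both contradict the parity condition. Hence $n\geq3k$.

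If $n=3k$, the component has exactly $k$ boundary edges and all are critical. Replacing $\omega(e)$ by $kL-\omega(e)$ along a path between two boundary edges permutes the $\ell_i$ at each trinode of the path. So we may assume that at most one boundary weight is $kL-1$ and the others are $1$. If all are $1$, their sum is odd, which violates parity. If one is $kL-1$, the triangle inequalities give $kL-1\leq k-1$, which is false. Therefore $n\geq3k+1$. The examples which prove the converse are in Section \ref{large}. \qed

\section{Colliding Points}\label{collide}

We work over the field generated by the $p_i$. Let $R^{odd}$ be the algebra generated by the $\tau\Delta_S$ with $|S|$ odd. By Castravet and Tevelev \cite[Theorem 1.1]{CT} it is isomorphic to the ring of invariants of the action $y_i\mapsto y_i+(\alpha+\beta p_i)x_i$, that is, to the Cox-Nagata ring. The next lemma is the familiar elementary transformation of parabolic bundles.

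\begin{lemma}\label{hecke}
For each label $h$ there is an isomorphism $R^{odd}\to R$ which changes the degree $r_h$ into $L-r_h$ and preserves the other degrees. Hence for any two labels, $R$ has an automorphism which replaces both of their weights $r_i$ by $L-r_i$.
\end{lemma}

\begin{proof}
A multihomogeneous element of $R^{odd}$ is determined by its restriction to $z_h=(1,0)$, by invariance under $y_i\mapsto y_i+\alpha x_i$. An element of $R$ is determined, in each multidegree, by its restriction to $z_h=(0,1)$, by $SL_2$-invariance. Put $z_h=(1,0)$, $z_h'=(0,1)$, and $z_i'=((p_i-p_h)x_i,y_i)$ for $i\neq h$. Let $|S|$ be odd. Expanding along the row $h$ gives $\Delta_S(z)=\pm\Delta_{S\setminus h}(z')$ if $h\in S$, and
$$\Delta_{S\cup h}(z')=\pm\prod_{i\in S}(p_i-p_h)\,\Delta_S(z)\quad\text{if }h\notin S.$$
So up to nonzero scalars the two sets of generators satisfy the same multihomogeneous relations.
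\end{proof}

We use the following result, see also \cite[Section 5]{SV} for the even determinants.

\begin{theorem}[{\cite[Theorem 7.10]{SX}}]\label{sx}
We have $\dim V(\br;L)=N_L(\br)$, and $R(\br,L)$ degenerates to $\C[S_\tree^L(\br)]$ for every $\tree$.
\end{theorem}

Configurations with few points are covered by adding points of weight $0$.

Now let the labels be $\{0,1\}\cup J$, and write $[ij]=x_iy_j-x_jy_i$. Let $\bar R$, with pieces $\bar V$, be the algebra generated by the even $\tau\Delta_S$ after setting $p_0=p_1$. Let $R'$, with pieces $V'$, be the ring for the labels $\{*\}\cup J$, where $p_*=p_1$. When $p_0=p_1$, expansion along the rows $0$ and $1$ gives $\Delta_{T\cup\{0,1\}}=\pm[01]\prod_{i\in T}(p_i-p_1)\Delta_T$. So $\bar R$ is generated by
\begin{equation}\label{gens}
\tau\Delta_T,\quad \tau[01]\Delta_T\quad(|T|\text{ even}),\qquad \tau\Delta_{T*}(z_0),\quad\tau\Delta_{T*}(z_1)\quad(|T|\text{ odd}).
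\end{equation}
Here $T\subset J$, and $\Delta_{T*}(z)$ is $\Delta_{T\cup\{*\}}$ with $z_*=z$.

Filter $\bar R$ by the order of vanishing along $[01]=0$. We record the initial form of $[01]^jg$, with $g$ prime to $[01]$, as $Z^j$ times the result of substituting $z_0=\lambda_0z_*$, $z_1=\lambda_1z_*$ in $g$.

\begin{lemma}\label{collision}
The ring $R$ degenerates to $\bar R$, compatibly with the multigrading, and
$$\gr\bar V(a,b,\br_J;L)=\bigoplus_c Z^j\lambda_0^{a-j}\lambda_1^{b-j}\,V'(c,\br_J;L),\qquad j=\tfrac12(a+b-c),$$
where $c$ runs over the integers for which $(a,b,c)$ is $L$-allowed.
\end{lemma}

\begin{proof}
A monomial in $V'(c,\br_J;L)$ has $c$ factors which involve $*$ and $L-c$ which do not. If $(a,b,c)$ is $L$-allowed, then $a-j\geq0$, $b-j\geq0$ and $0\leq j\leq L-c$. Evaluate $a-j$ factors of the first kind at $z_0$ and the other $b-j$ at $z_1$, and multiply $j$ factors of the second kind by $[01]$. By (\ref{gens}) this shows that the left side contains the right side. The right side has dimension $\sum_cN_L(c,\br_J)=N_L(a,b,\br_J)$.

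Put $p_0=p_1+\epsilon$, and consider the algebra generated by the $\tau\Delta_S$ over the local ring of $\epsilon=0$. Its piece in this multidegree is free of rank $N_L(a,b,\br_J)$, by Theorem \ref{sx}. Its special fiber surjects onto $\bar V(a,b,\br_J;L)$. Comparing dimensions, the surjection and the inclusion are both isomorphisms.
\end{proof}

The lemma applies to any subalgebra of $R$ which is a sum of multigraded pieces. We call this \emph{colliding} the points $0$ and $1$.

\section{Proof of Theorem \ref{main}}

Fix $L\geq3$, and call a weight \emph{light} if it is $1$ or $L-1$. We argue by induction with algebras in which one weight is free to move in a step. For generic points labelled $0,1,\dots,n$ and a step $[c,c+2]$, put
$$B(c;\br)=\bigoplus_{i,j\geq0}V\big(ic+j(c+2),\,(i+j)\br;\,(i+j)L\big).$$
In this definition we require $c+|\br|$, rather than $|\br|$, to be even.

\begin{proposition}\label{B}
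Let $d=2$ if at most three of $r_1,\dots,r_n$ are light, and $d=3$ otherwise. Then $B=B(c;\br)$ is $d$-presented.
\end{proposition}

This implies the theorem. In $R(\br,L)$ collide two points, with weights $a$ and $b$, chosen to include as many light weights as possible. The weight of the new point ranges over $[\,|a-b|,\min(a+b,2L-a-b)]$, whose endpoints have the same parity. If this interval has positive length, the strips are algebras $B(s;\br_J)$. If it is a point, we obtain a face of such an algebra. Now apply Lemmas \ref{strips} and \ref{segre}.

We prove the proposition by induction on $n$. If $n=0$, only the weight $0$ occurs at the point $0$. If $n=1$, only the weight $r_1$ occurs there, and $r_1\neq c+1$ by parity. In both cases $B$ is a polynomial ring in at most one variable. Let $n\geq2$, and put $b=r_1$, $J=\{2,\dots,n\}$ and $J'=\{3,\dots,n\}$.

Colliding $0$ and $1$ degenerates $B$ to an algebra $\bar B\subset\bar R$. By Lemma \ref{collision}, $\gr\bar B$ has one summand $V'(c',k\br_J;kL)$ for each degree $k$ and each point $(a,c')\in kQ$ with $a\equiv kc$ and $c'\equiv k(c+b)\pmod 2$. Here
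$$Q=\{(a,c'):\ c\leq a\leq c+2,\ \ |a-b|\leq c'\leq\min(a+b,2L-a-b)\}.$$
The lattice points in degree $1$ are those of $(c,c+b)+2\mathbb{Z}^2$.

\subsection{Some weight differs from $c+1$ and $L-c-1$}\label{case1}

Renumber so that this weight is $b$. Then the upper and lower boundaries of $Q$ are segments of slope $\pm1$ with lattice endpoints. Cut $\gr\bar B$ into strips according to $c'$. The part of $Q$ over a step $[s,s+2]$ is the convex hull of some vertices of a lattice square. Its algebra is a polynomial ring or a quadric cone, and the strip is the product $\#$ of this algebra with $B(s;\br_J)$. Induction and Lemmas \ref{segre} and \ref{strips} finish this case.

\subsection{All weights equal $c+1$, and $L=2c+2$}

Since $c+|\br|=(n+1)b-1$ is even, $b$ is odd and $n$ is even. As $L=2b\geq3$, we have $b\geq3$. So the step $[b-1,b+1]$ contains neither $0$ nor $L$. This time collide $1$ with $2$ first, and then $0$ with the new point. The two new weights are even, and we cut the range $[0,L]$ of each into steps. Every resulting piece is the product $\#$ of a cube algebra with some $B(s;\br_{J'})$. The cube algebra is $2$-presented by Lemma \ref{cube}, and we conclude as before.

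\subsection{All weights lie in $\{c+1,L-c-1\}$, and $L\neq2c+2$}

After applying Lemma \ref{hecke} to the points $1$ and $2$ if necessary, we have $b=c+1$. All weights lie in $[1,L-1]$, and $|\br_J|$ is odd. The polygon $Q$ has exactly one vertex outside the lattice, namely $(b,0)$.

Let $H\subset\gr\bar B$ be the subalgebra belonging to the lattice polygon $Q\cap\{c'\geq1\}$. As in \ref{case1}, its strips are $d$-presented, and so is $H$.

Call the even number $c'-k$ the \emph{height} of a summand. Let $F_m\subset\bar B$ be the filtration by height at most $m$, and let $C=F_0$. This is a subalgebra of $\bar B$, which we do not replace by its associated graded. If $H_m$ is the part of $H$ of height $m$, then $H_m=F_m/F_{m-2}$ for $m\geq0$. Put $E=V'(1,\br_J;L)$. The degree $1$ part $U_0$ of $C$ is spanned by the elements
$$f^+=[01]^bf(z_0),\qquad f^-=[01]^{b-1}f(z_1)\qquad(f\in E).$$

\begin{lemma}\label{C}
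The algebra $C$ is $d$-presented.
\end{lemma}

\begin{proof}
Let $i+i'=k$. We claim that the part of $C$ of degree $k$ with $a=kb+i-i'$ is
$$[01]^{ib+i'(b-1)}\,\bar V(i,i',k\br_J;kL).$$
A monomial in the generators (\ref{gens}) lying in $\bar V(i,i',k\br_J;kL)$ has at least $k(L-1)\geq kb$ factors $\tau\Delta_T$. These can absorb the power of $[01]$, so the displayed space lies in $\bar B$, and its height is at most $0$. By Lemma \ref{collision} and $1\leq b\leq L-1$, both spaces have dimension $\sum N_{kL}(c',k\br_J)$, summed over $|i-i'|\leq c'\leq k$ with $c'\equiv k$. This proves the claim. Thus
$$C\cong C'=\bigoplus_{i,i'}\bar V\big(i,i',(i+i')\br_J;(i+i')L\big),\qquad f^+\mapsto f(z_0),\quad f^-\mapsto f(z_1).$$

Now put $p_*=p_2+\epsilon$ in (\ref{gens}) and let $\epsilon=0$. Let $V''$ denote the pieces of the ring for the labels $\{*\}\cup J'$ with $p_*=p_2$. Up to nonzero scalars, the specialized generators include
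$$\tau\Delta_T,\quad\tau[20]\Delta_T,\quad\tau[21]\Delta_T\quad(|T|\text{ even}),\qquad\tau\Delta_{T*}(z_j),\ j=0,1,2\quad(|T|\text{ odd}),$$
for $T\subset J'$. For $j=0,1$ substitute $z_j=\alpha_jz_2+\beta_j(0,1/x_2)$, so that $[2j]=\beta_j$, and take terms of lowest order in $\beta_0,\beta_1$. The initial forms of these generators are $\tau\Delta_T$ times $1$, $\beta_0$ or $\beta_1$, and $\tau\Delta_{T*}(z_2)$ times $1$, $\alpha_0$ or $\alpha_1$.

Let $s+t=k$. A monomial in $V''(kr_2+s-t,k\br_{J'};kL)$ has at least $s$ factors which involve $*$, since $r_2\geq1$. It has at least $t$ factors which do not, since $r_2\leq L-1$. So we may multiply it by any monomial of degree $s$ in $\alpha_0,\alpha_1$ and degree $t$ in $\beta_0,\beta_1$. The product has degree $kr_2$ in $z_2$, and is an initial form of the specialization of $C'$. The initial algebra therefore contains
$$C''=\Bbbk[\beta_0,\beta_1,\alpha_0,\alpha_1]\ \#\ B(r_2-1;\br_{J'}),$$
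where $\Bbbk$ is the ground field and the polynomial ring is graded by $(t,s)$.

We compare Hilbert functions. Fusing the weights $i$ and $i'$, for all $i+i'=k$, produces each $c'\leq k$ with $c'\equiv k$ exactly $c'+1$ times. For such $c'$, the triple $(c',kr_2,kr_2+w)$ is $kL$-allowed exactly when $|w|\leq c'$ and $w\equiv c'$. For $w=s-t$ the total multiplicity is
$$(|w|+1)+(|w|+3)+\dots+(k+1)=(s+1)(t+1).$$
Hence
$$\dim C'_k=\sum_{s+t=k}(s+1)(t+1)\,N_{kL}(kr_2+s-t,k\br_{J'})=\dim C''_k.$$
As at the end of the proof of Lemma \ref{collision}, it follows that $C'$ degenerates to $C''$. The latter is $d$-presented by induction and Lemma \ref{segre}.
\end{proof}

\begin{lemma}\label{W}
The kernel of $\Sym U_0\to H_0$ is generated by the relations of $C$ together with the quadrics $W(f,g)=f^+g^--f^-g^+$, $f,g\in E$.
\end{lemma}

\begin{proof}
In degree $k$ the algebra $H_0$ is $V'(k,k\br_J;kL)\otimes\Sym^k\Bbbk^2$. Modulo the $W(f,g)$, the space $\Sym^kU_0$ becomes $\Sym^kE\otimes\Sym^k\Bbbk^2$. What remains of the kernel is spanned by the coefficients, with respect to $s$ and $t$, of the expressions
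$$\Psi(sf_1^++tf_1^-,\ sf_2^++tf_2^-,\ \dots),$$
where $\Psi(f_1,f_2,\dots)=0$ is a relation of degree $k$ among elements of $E$. In $C'$ the element $sf^++tf^-$ is $f(sz_0+tz_1)$. So these expressions already vanish in $C$.
\end{proof}

We can now present $\bar B$. Write its degree $1$ part as $U=U_0\oplus U_2\oplus\cdots$, where $U_m$ lifts the degree $1$ part of $H_m$, and grade $\Sym U$ by height. Since $C$ and $H$ are generated in degree $1$, induction on $m$ shows that the polynomials of height at most $m$ map onto $F_m$. So $\bar B$ is generated in degree $1$. Moreover, every homogeneous relation of $H$ of positive height is the part of top height of a relation of $\bar B$ of the same degree.

Let $I$ be the ideal generated by the top parts of the relations of $\bar B$ of degree at most $d$. By induction on height, it suffices to show that the top part $\Phi$ of any relation of $\bar B$ lies in $I$. If $\Phi$ has height $0$, it is a relation of $C$, and Lemma \ref{C} applies.

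Otherwise $\Phi$ is a relation of $H$. The quadrics of Lemma \ref{strips} have positive height, so they lie in $I$, and we may assume that $\Phi$ is a relation of a single strip. Write it in terms of relations of that strip of degree at most $d$. Those of positive height lie in $I$. Those of height $0$ occur only in the lowest strip, which is generated by $U_0\oplus U_2$, and there they appear multiplied by elements of $U_2$. By Lemmas \ref{C} and \ref{W}, it remains to prove that
$$W(f,g)\,U_2\subset I.$$

If $d=3$ this is clear, as these are cubic relations of $H$ of positive height.

Suppose $d=2$ and $2\leq b\leq L-2$. Then both $(b+1,3)$ and $(b-1,3)$ lie in $Q$. So $U_2$ is spanned by two copies $h^+,h^-$ of the elements $h\in V'(3,\br_J;L)$. The quadric $W(f,h)=f^+h^--f^-h^+$ is a relation of $H$ of height $2$, hence lies in $I$. Now use the identity
$$W(f,g)\,h^\pm=g^\pm\, W(f,h)-f^\pm\, W(g,h).$$

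Finally suppose $d=2$ and $b$ is light. Then all weights are light, so $n\leq3$ and $|J|\leq2$. Since $|\br_J|$ is odd, $V'(0,2\br_J;2L)=0$. Thus $\bar B$ has no elements of negative height in degree $2$, and $W(f,g)$ is itself a relation of $C$. This completes the proofs of Proposition \ref{B} and Theorem \ref{main}. \qed

\section{Special Cases and Observations}\label{special}

\subsection{Generators of large degree}\label{large}

Let $k\geq3$ be odd. Take a trivalent tree with $k+1$ leaf edges. Call one of them the root and the other $k$ stems. Extend each stem to a branch with three leaves, and give all $3k+1$ leaves the weight $r_i=1$. Define $\omega$ of degree $k$ as follows. The leaf edges have weight $k$, and the edge which cuts off two leaves in each new branch has weight $k-1$. Each edge of the original tree is weighted by the number of stems on its side away from the root, so the stems have weight $1$. This lies in $S_\tree^L(\br)$ for all $L\geq2$.

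In a decomposition $\omega=\eta+\eta'$ one summand, say $\eta$, has odd degree $j$. The stems have odd parity, so $\eta$ equals $1$ on each of them. At every trinode of the original tree $\omega$ satisfies a triangle inequality with equality, and therefore so does $\eta$. Hence $\eta$ has weight $k$ on the root, and $j=k$. So $\omega$ is indecomposable. Attaching leaves of weight $0$ gives examples for all $n\geq3k+1$, which completes the proof of Theorem \ref{bound}.

Since $2\omega$ is also a sum of elements of degree $2$, these examples need relations of degree $2k$.

\subsection{No tree suffices at odd level}

Let $L\geq3$ be odd, let $n\geq8$ be even, and let all $r_i=(L-1)/2$. By the recursion in Lemma \ref{range}, a branch with two leaves has interval $[0,L-1]$, and any larger branch has interval $[0,L]$. Every trivalent tree with $n\geq7$ leaves has an edge with at least three leaves on each side. That edge has range $[0,L]$, so it is defective. Thus none of the algebras $\C[S_\tree^L(\br)]$ is generated in degree $1$, although $R(\br,L)$ is.

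\subsection{Level $2$}

At level $1$ the polytope is at most a point. The one remaining level behaves as follows.

\begin{proposition}
Let $m$ be the number of $r_i$ equal to $1$. The ring $R(\br,2)$ is generated in degree $1$ if and only if $m\leq4$. It always has a presentation with generators of degree at most $2$ and relations of degree at most $4$.
\end{proposition}

\begin{proof}
If $m=0$, Lemma \ref{hecke} leaves at most one nonzero weight, and the ring is a polynomial ring in at most one variable. Otherwise the same lemma reduces us to $\br=(1^m)$. The case $m=2$ is trivial, so let $m\geq4$. Take the caterpillar tree, with internal edges numbered $1,\dots,m-3$ in order. In degree $k$ let $t_i$ be the weight of the $i$-th edge minus $k$. The conditions become
$$|t_i|\leq k,\quad |t_i|+|t_{i+1}|\leq k,\qquad t_i\equiv k\ \ (i\text{ odd}),\qquad t_i\equiv0\ \ (i\text{ even})\pmod 2.$$
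There are $q=2^{m/2-1}$ solutions in degree $1$ and $(2q^2+1)/3$ in degree $2$. The latter number exceeds $\binom{q+1}{2}$ by $(q-1)(q-2)/6$. So for $m\geq6$ the ring is not generated in degree $1$. For $m=4$ the semigroup is free on two generators of degree $1$.

The elements of even degree in a fixed orthant span an iterated product $\#$ of polynomial rings. By Lemma \ref{segre} this is generated in degree $2$ with relations in degree $4$. From an element of odd degree we can subtract the degree $1$ element of its orthant. So every element factors, within its orthant, into elements of degree at most $2$. Take all of these as generators.

If two factors of an element have opposite signs in some coordinate, refactor their sum within its orthant. This is a relation of degree at most $4$, and it lowers the sum of the absolute values of all coordinates. Eventually all factors lie in one orthant. The factors of degree $1$ then coincide, and we combine them in pairs. At most one is left, and it is determined by the element. The factorizations of the remainder are connected by relations of degree $4$. The result now lifts to $R(\br,2)$ by Theorem \ref{sx}.
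\end{proof}

\subsection{Cubic relations, and what remains open}

For $\br=(1^6)$ and $L\geq3$ the level condition is vacuous, so $R(\br,L)$ is the ring of invariants of six points on the line. This is the coordinate ring of the Segre cubic \cite{HMSV2}. Thus at every level $L\geq3$ the degree $3$ in Theorem \ref{main} is needed, and five cannot be replaced by six.

Three questions are not settled here. First, Theorem \ref{main} is proved for generic points, as in \cite{M1,SX}, and we do not know whether it holds for all configurations of distinct points. Second, when six or more weights are light, we do not determine exactly when cubics are needed. For $L\geq|\br|/2$ this is done in \cite{HMSV2}. Third, we do not know the optimal bound on the relations of $\C[S_\tree^L(\br)]$ when it is not generated in degree $1$.

\end{document}
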